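\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Complete $p$-adic expansions of truncated Ramanujan series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider any hypergeometric Ramanujan series for $1/\pi$. We show that all its partial sums are residues on finitely many fixed rational curves. We deduce that, for almost all primes $p$, the sums truncated at $p-1$ and at $(p-1)/2$ have convergent $p$-adic expansions whose coefficients are fixed combinations of finite multiple polylogarithms. This gives a supercongruence modulo every power of $p$. For series of level $1$, $2$ or $3$ we also evaluate the sum truncated at $(p-1)/2$ modulo $p^3$. It is governed by the Fermat quotient of one algebraic number, whose logarithm is the same series with its index shifted by $1/2$.
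\end{abstract}

\subjclass[2020]{Primary 11B65; Secondary 11A07, 11G55, 14J28, 33C20}
\maketitle

\section{Introduction}

Van Hamme \cite{vH} discovered that series for $1/\pi$ leave a trace modulo powers of a prime $p$ when they are truncated. Mortenson \cite{Mo} proved the case of Bauer's series modulo $p^3$. Z.-W. Sun \cite{Su} then found the next term, and treated a second series as well. For $p>3$ his results read
\begin{align}
\sum_{k=0}^{p-1}\frac{4k+1}{(-64)^k}\binom{2k}k^3&\equiv\Big(\frac{-1}p\Big)p+p^3E_{p-3}\pmod{p^4},\label{sun1}\\
\sum_{k=0}^{(p-1)/2}\frac{20k+3}{(-2^{10})^k}\frac{(4k)!}{k!^4}&\equiv\Big(\frac{-1}p\Big)\big(3p+p^2q_p(2)-p^3q_p(2)^2\big)\pmod{p^4}.\label{sun2}
\end{align}
Here $E_{p-3}$ is an Euler number and $q_p(2)=(2^{p-1}-1)/p$. Each proof starts from a WZ pair, which rewrites the partial sums in a more tractable form. Sun remarked that this method does not seem to reach a neighbouring series with argument $1/648$.

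Many individual series have been treated modulo $p^3$ or $p^4$; see \cite{Zu,Lo,Sw,GZ}. Zudilin \cite{Zu} predicted a congruence modulo $p^3$ for all of them, and Chisholm, Deines, Long, Nebe and Swisher \cite{CDLNS} proved a general result modulo $p^2$. Further terms are conjectured in \cite{G2,CG}, guided by Taylor coefficients of the shifted series. The coefficients up to order three have recently been evaluated for the $36$ convergent rational series in \cite{CSZ}.

We consider three questions for an arbitrary Ramanujan series. What replaces the WZ pair? Which constants occur at higher powers of $p$? What takes the place of the number $2$ in \eqref{sun2}?

There are four levels $\ell$, with the following data.
\[
\begin{array}{c|c|c|c|ccc}
\ell&T_k&M&s&(B_1,C_1)&(B_2,C_2)&(B_3,C_3)\\ \hline
1&(6k)!/((3k)!\,k!^3)&1728&1/6&(2,4)&(1,1)&(1,3)\\
2&(4k)!/k!^4&256&1/4&(2,2)&(1,1)&(1,1)\\
3&(2k)!\,(3k)!/k!^5&108&1/3&(1,2)&(1,1)&(1,1)\\
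4&(2k)!^3/k!^6&64&1/2&(1,1)&(1,1)&(1,1)
\end{array}
\]
With $A_i=B_i+C_i$ we have $T_k=\prod_i\binom{A_ik}{B_ik}$. The function $Y(z)=\sum_kT_kz^k$ is annihilated by
\[
L=\theta^3-Mz(\theta+\tfrac12)(\theta+s)(\theta+1-s),\qquad\theta=z\,d/dz .
\]
We use the following classical facts (see \cite{BB,CG}). There is a function $\tau$ with $2\pi i\tau=\log z+O(z)$ such that $Y,\tau Y,\tau^2Y$ is a basis of solutions. Continuation around $z=1/M$ takes $Y$ to $-\ell\tau^2Y$. If $\tau$ takes an imaginary quadratic value $\tau_0$ at a point $z_0\ne0,1/M$, then $z_0$ is algebraic, and there are algebraic numbers $a,b$ with
\begin{equation}\label{ram}
\sum_{k=0}^\infty(ak+b)T_kz_0^k=\frac1{\pi i}.
\end{equation}
The pair $(a,b)$ is unique, because $\pi Y(z_0)$ is transcendental by Chudnovsky's theorem \cite{Ch}.

We call \eqref{ram} a \emph{Ramanujan series}. The usual forms differ from it by a constant factor. Divergent series are allowed, and are summed by analytic continuation along a fixed path to $z_0$. Put
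\[
S_n=\sum_{k=0}^{n-1}(ak+b)T_kz_0^k .
\]

For positive integers $\mu,\nu$, let $I(\mu,\nu;y)$ be the incomplete beta polynomial. It is the multiple of $\int_0^yt^{\mu-1}(1-t)^{\nu-1}dt$ that equals $1$ at $y=1$. Set
\[
g_i(y)=y^{B_i}(1-y)^{C_i},\qquad J_{i,n}(y)=I(B_in,C_in;y).
\]

\begin{theorem}\label{t1}
For every Ramanujan series there are finitely many rational numbers $m_j$, and for each $j$ a triple $(y_1,y_2,y_3)$ of nonconstant functions in $\overline\Q(t)$ with $g_1(y_1)g_2(y_2)g_3(y_3)=z_0$, such that
\begin{equation}\label{fin}
S_n=\sum_jm_j\sum_{y_1(P)=1}\Res_P\,J_{2,n}(y_2)\,dJ_{3,n}(y_3)\qquad\text{for all }n\ge1 .
\end{equation}
\end{theorem}

\begin{remark}
For Bauer's series, $z_0=-1/64$, and one rational curve on this surface is $(1-2y_1,1-2y_2,1-2y_3)=(\cos\phi,\ i\tan\phi,\ 1/\sin\phi)$. Its residues for $n=1,2$ are $i/4$ and $3i/32$. They are proportional to the partial sums $1$ and $3/8$ of the series in \eqref{sun1}.
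\end{remark}

A \emph{finite multiple polylogarithm} of weight $n_1+\dots+n_d$ is a sum
\[
\mathcal L_p=\sum_{0<k_1<\dots<k_d<p}\frac{\alpha_1^{k_1}\cdots\alpha_d^{k_d}}{k_1^{n_1}\cdots k_d^{n_d}}\qquad(n_i\ge1),
\]
with $\mathcal L_p=1$ for $d=0$. Throughout, $K$ is a sufficiently large number field depending only on the series, and $\pp$ is a prime of $K$ above $p$. Identities and congruences are taken in $K_\pp$. ``Almost all'' means all but finitely many.

\begin{theorem}\label{t2}
Fix a Ramanujan series and one of the truncations $n=p$, $n=(p+1)/2$. There are a finitely generated group $G\subset K^\times$ and an integer $N$ such that, for almost all $\pp$,
\begin{equation}\label{all}
S_n=\sum_{r=0}^\infty p^{r+1}\Lambda_r(p).
\end{equation}
Here $\Lambda_r(p)$ is a finite sum of terms $c\,\gamma^p\mathcal L_p$, with $\mathcal L_p$ of weight $r$, $c\in\Z[1/N]$ and $\gamma,\alpha_i\in G$. The data $c,\gamma,\alpha_i,n_i$ do not depend on $\pp$.
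\end{theorem}

\begin{remark}
Each $\Lambda_r(p)$ is $\pp$-integral, so the weights up to $r$ determine $S_n$ modulo $p^{r+2}$. Modulo $p$, the numbers $q_p(2)$ and $E_{p-3}$ are given by sums of weight $1$ and $2$ with arguments in $\{\pm1,\pm i\}$. Thus the shape of \eqref{sun1} and \eqref{sun2} persists for every series and to every order.
\end{remark}

For unramified $\pp$, let $\sigma$ be the Frobenius automorphism of $K_\pp$. The Fermat quotient of a $\pp$-unit $x$ is $q_p(x)=(x^p/\sigma(x)-1)/p$. Modulo $p$ it is a homomorphism that kills roots of unity. Fix a square root of $z_0$, define $T_{k+1/2}$ by the gamma function, and put
\[
S^*=\sum_{k=0}^\infty\big(a(k+\tfrac12)+b\big)T_{k+1/2}\,z_0^{k+1/2}.
\]

\begin{theorem}\label{t3}
For a Ramanujan series of level $\ell\le3$, the number $\beta=\exp(\pi^2S^*)$ is algebraic, and for almost all $\pp$
\begin{equation}\label{half}
\sum_{k=0}^{(p-1)/2}(ak+b)T_kz_0^k\equiv p\,\sigma(b)-c_\ell\,p^2\,(\sqrt{z_0})^p\,q_p(\beta)\pmod{p^3},
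\end{equation}
where $(c_1,c_2,c_3)=(6,2,1)$. The full sum has no such term: at every level, $S_p\equiv p\,\sigma(b)\pmod{p^3}$ for almost all $\pp$.
\end{theorem}

\begin{remark}
(a) The main point is \eqref{half}. The last assertion is Zudilin's prediction for almost all primes, and it falls out of the same computation. Guillera \cite{G1} conjectured logarithmic evaluations of $S^*$, and values of $\log\beta$ for the rational series are listed without proof in \cite{CG}.

(b) For the series in \eqref{sun2} the listed value is $\beta=4$, and \eqref{half} becomes \eqref{sun2} modulo $p^3$. For the Chudnovsky series it is $\beta=3^{21}5^{13}29^5/(2^{38}23^{11})$. Granting this value, \eqref{half} says that
\begin{multline*}
\sum_{k=0}^{(p-1)/2}\frac{545140134k+13591409}{(-640320)^{3k}}\cdot\frac{(6k)!}{(3k)!\,k!^3}\\
\equiv\Big(\frac{-640320}p\Big)\Big(13591409\,p+\frac{p^2}2q_p(\beta)\Big)\pmod{p^3}
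\end{multline*}
for large $p$. Already for $p=7$ both sides are $252$ modulo $343$.

(c) We do not make the exceptional primes explicit. Nor do we reduce the term $\Lambda_2$ to Euler numbers, so the explicit congruence modulo $p^4$ in \cite[Conjecture 1.1]{Su} is not proved here.
\end{remark}

Sections 2, 3 and 4 contain the proofs of the three theorems in turn. The geometry takes place on a $K3$ surface. Such surfaces are also used in \cite{CSZ}, for the archimedean expansions.

\section{Proof of Theorem 1.1}

Write $g_i$ for $g_i(y_i)$ and $J_{i,n}$ for $J_{i,n}(y_i)$. Put $g=g_1g_2g_3$ and
\[
x_i=\frac{y_i}{1-y_i},\qquad\omega_i=\frac{dy_i}{y_i(1-y_i)}=\dlog x_i .
\]
Then $\dlog g_i=(B_i-A_iy_i)\omega_i$. Hence the surface $X_z=\{g=z\}\subset\C^3$ is smooth for $z\ne0,1/M$. It carries the holomorphic form $\Omega=\omega_1\wedge\omega_2\wedge\omega_3/\dlog g$, and
\begin{equation}\label{Om}
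\omega_2\wedge\omega_3=(B_1-A_1y_1)\,\Omega,
\end{equation}
together with the cyclic permutations of this formula. Also
\begin{equation}\label{dJ}
dJ_{i,n}=\kappa_i(n)g_i^n\omega_i,\qquad\kappa_i(n)=\frac{B_iC_in}{A_i}\binom{A_in}{B_in},\qquad\prod_i\kappa_i(n)=\frac{n^3T_n}{2\ell}.
\end{equation}

For functions $f,h$ of $z$, set
\begin{align*}
[f,h]={}&(1-Mz)(f\theta^2h-\theta f\,\theta h+h\theta^2f)\\
&-\tfrac12Mz(f\theta h+h\theta f)-Mz\,s(1-s)fh.
\end{align*}
Differentiation gives $\theta[f,h]=fLh+hLf$.

The solution $U=2\pi i(\tau-\tau_0)(\tau-\bar\tau_0)Y$ vanishes at $z_0$. So there are complex numbers $a,b$ with
\begin{equation}\label{ab}
[f,U](z_0)=(a\,\theta f+bf)(z_0)\qquad\text{for all }f.
\end{equation}
The function $[Y,U]$ is constant, and letting $z\to0$ shows that it equals $1/(\pi i)$. Thus these numbers satisfy \eqref{ram}. We work with them for now. At the end of the section we show that they are algebraic, and hence are the $a,b$ of the introduction.

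Put $X=X_{z_0}$ and $\Psi_n=J_{1,n}\,dJ_{2,n}\wedge dJ_{3,n}$. For $\ell\le3$ put also
\[
\Psi^*=\sqrt g\,R(y_1)\,\omega_2\wedge\omega_3,\qquad R(y)=\begin{cases}(4-2y)/(1-y)^2&\text{if }\ell=1,\\ 1/(1-y)&\text{if }\ell=2,3.\end{cases}
\]

\begin{lemma}\label{l21}
There is a class $Z\in H_2(X,\Q)$ such that
\[
\int_Z\Omega=0,\qquad\frac1{2\pi i}\int_Z\Psi_n=S_n\quad(n\ge1),\qquad\frac1{2\pi i}\int_Z\Psi^*=-\pi^2S^*\quad(\ell\le3).
\]
\end{lemma}

\begin{proof}
If $g$ is bounded and some $y_i$ is large, then another coordinate is close to $0$ or $1$. In that region we can vary $g$ by moving only such coordinates. A partition of unity therefore lifts vector fields from the $z$-line in such a way that no trajectory escapes to infinity. So the $X_z$ form a fibre bundle over $\C\setminus\{0,1/M\}$. Every class $Z$ then has a multivalued period $\Pi_Z(z)=\int_Z\Omega$.

We have $1/g_i=(1+x_i)^{A_i}x_i^{-B_i}$. Hence, for small $z$, the integral of $g\,\omega_1\wedge\omega_2\wedge\omega_3/(g-z)$ over the torus $|x_i|=1/2$ is $(2\pi i)^3Y(z)$. Taking the residue at the unique pole in $|x_2|<1/2$ gives a cycle with period $(2\pi i)^2Y$.

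Let $\mathcal Z$ be the $\Q$-span of the monodromy images of this cycle. Let $\mathcal Z_0$ be spanned by the classes $\gamma Z-Z$, where $Z\in\mathcal Z$ and $\gamma$ is a loop. The loop $\gamma_0$ around $0$ sends $\tau$ to $\tau+1$, and the loop around $1/M$ sends $Y$ to $-\ell\tau^2Y$. Therefore the periods of $\mathcal Z_0$ include all of $(2\pi i)^2(\Q+\Q\tau+\Q\tau^2)Y$. The operator $\gamma_0+1$ is invertible on this space. So we can choose
\[
Z\in(\gamma_0+1)\mathcal Z_0\subset\mathcal Z_0\qquad\text{with}\qquad\Pi_Z=-4\pi i\ell\,U .
\]
In particular $\Pi_Z(z_0)=0$.

Put $Y_n=\sum_{k<n}T_kz^k$ and $H=\sum_{k\ge0}T_{k+1/2}z^{k+1/2}$. Then
\[
LY_n=-n^3T_nz^n,\qquad LH=\tfrac18T_{1/2}z^{1/2}.
\]
Here $\pi^2T_{1/2}=64,32,24$ for $\ell=1,2,3$. From \eqref{dJ} and the definition of $R$ we get, in three variables,
\[
d\Psi_n=\frac{n^3T_n}{2\ell}g^n\,\omega_1\wedge\omega_2\wedge\omega_3,\qquad d\Psi^*=\frac{\pi^2T_{1/2}}{16\ell}\sqrt g\ \omega_1\wedge\omega_2\wedge\omega_3 .
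\]
Now use the formula $\theta\int\Psi=\int d\Psi/\dlog g$. It shows that for $Z_1\in\mathcal Z$ the quantities
\[
e_n(Z_1)=\int_{Z_1}\Psi_n+\frac{[Y_n,\Pi_{Z_1}]}{2\ell},\qquad e^*(Z_1)=\int_{Z_1}\Psi^*-\frac{\pi^2[H,\Pi_{Z_1}]}{2\ell}
\]
do not depend on $z$.

Since $\Psi_n$ and $Y_n$ are single-valued, analytic continuation gives $e_n(\gamma Z_1)=e_n(Z_1)$. Since $\Psi^*$ and $H$ change sign along $\gamma_0$, it gives $e^*(\gamma_0Z_1)=-e^*(Z_1)$. Hence $e_n(Z)=e^*(Z)=0$, and the lemma follows from \eqref{ab}.
\end{proof}

Introduce $v,w$ by
\[
y_2=\frac{2-v-v^{-1}}4,\qquad y_3=\frac{2-w-w^{-1}}4 .
\]
Put $e=2$ if $\ell=1$ and $e=1$ otherwise, and set
\[
V=\frac{v-v^{-1}}4,\qquad W=\frac{w-w^{-1}}4,\qquad h=VW(1-y_3)^{e-1}.
\]
Then
\begin{equation}\label{vw}
\dlog v=V\omega_2,\qquad\dlog w=W\omega_3,\qquad h^2=g_2g_3 .
\end{equation}

Adjoining $v,w$ gives a finite unramified cover of $X$. Let $X'$ be a component of it. For $\ell=1,2$ we choose $X'$ so that $h\,y_1(1-y_1)^e=\sqrt{z_0}$. For $\ell=3$ we define $\eta$ on $X'$ by $h\,\eta(1-y_1)=\sqrt{z_0}$, so that $\eta^2=y_1$.

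Take smooth projective compactifications $\bar X'\to\bar X$ over $\overline\Q$, with normal crossing boundaries, on which the coordinates extend to maps to $\PP^1$. At every boundary point some $y_i$ is infinite and some other $y_j$ is $0$ or $1$. Let $Z'$ be the inverse image of $Z$ in $X'$, divided by the degree of $X'\to X$.

\begin{lemma}\label{l22}
The form $\Omega$ is holomorphic on $\bar X$. In $H_2(\bar X',\Q)$, the class $Z'$ is a linear combination of classes of rational curves defined over $\overline\Q$.
\end{lemma}

\begin{proof}
Take a boundary component with $y_i=\infty$ and $y_j\in\{0,1\}$, and let $k$ be the third index. By \eqref{Om}, $\Omega$ is a unit times $\dlog x_k\wedge\dlog y_i/(1-y_i)$ there. The wedge product has at most a simple pole, and the last factor cancels it.

On $X$ we have $(1-2y_2)^2=1-4z_0/(g_1g_3)$. For $\ell=2,3,4$ this presents $X$ birationally as the double cover of the $(y_1,y_3)$-plane given by the square root of
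\[
g_3(g_1g_3-4z_0),\qquad y_1g_3(g_1g_3-4z_0),\qquad g_1g_3(g_1g_3-4z_0),
\]
respectively. For $\ell=1$ use the coordinates $u=(1-y_1)(1-y_3)$ and $\tilde u=u(1-y_1-u)$. Then
\begin{equation}\label{u}
g_1g_3=y_1^2(1-y_1-u)u^3=\tilde u(u-u^2-\tilde u)^2,
\end{equation}
and the polynomial under the root is $\tilde u(g_1g_3-4z_0)$.

In each case the branch curve in $\PP^1\times\PP^1$ is reduced of bidegree $(4,4)$. So the double cover is normal with trivial dualizing sheaf, and $\Omega$ spans $H^{2,0}(\bar X)$. Since $\int_Z\Omega=0$, the Lefschetz $(1,1)$ theorem shows that $Z$ is a combination of curves. Pulling back, so is $Z'$.

Next, $X'$ is birational to an elliptic surface over $\PP^1$ with a section. For $\ell\ge2$ the base is a component of the curve $h^2g_1(y_1)=z_0$, which is rational. The fibre is $(v-v^{-1})(w-w^{-1})=16h$, with the rational point $(v,w)=(0,1)$.

For $\ell=1$ put $u'=(1-y_1)W$. Then $y_1u=u'^2+u-u^2$, so $v,u,u'$ generate the function field. They satisfy
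\[
u'(u'^2+u-u^2)=\sqrt{z_0}/V .
\]
This is a plane cubic over the $v$-line with a rational point at infinity.

The fibration has a singular fibre, since otherwise it would be birational to a product and would have no holomorphic $2$-form. By \cite{Sh}, the N\'eron--Severi group of its relatively minimal model is generated by sections and components of singular fibres. All of these are rational curves. Being generated by rational curves is preserved by blowing up and down, so the same holds for $\bar X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Write $Z'=\sum_jm_j[D_j]$, where the $D_j$ are smooth projective curves mapping to $\bar X'$. By Lemma \ref{l22} we may take $D_j=\PP^1$, but the following argument works for any choice. Abbreviate $J_{i,n}$ to $J_i$.

Let $\delta>0$ be small. Let $\chi$ be a smooth function of $y_1$ that is $1$ for $|y_1-1|\le\delta$ and $0$ for $|y_1-1|\ge2\delta$. Over the closed annulus between these circles, a boundary point of $\bar X$ has $(y_2,y_3)=(c,\infty)$ or $(\infty,c)$ with $c\in\{0,1\}$. Choose a smooth function $\Phi$ on $X$ that equals $cJ_3$ near the points of the first kind and $(J_3-c)J_2$ near those of the second.

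Put $\Upsilon=J_2\,dJ_3-d\Phi$. Near a point of the first kind,
\[
\Upsilon=(J_2-c)\,dJ_3=\kappa_3(n)\,\frac{J_2-c}{g_2^n}\Big(\frac{z_0}{g_1}\Big)^n\omega_3 .
\]
This is holomorphic, because $\omega_3$ is regular at $y_3=\infty$. It restricts to zero on curves where $y_3=\infty$. Near a point of the second kind $\Upsilon=-(J_3-c)\,dJ_2$, and the same holds with the indices exchanged.

Now consider the closed form
\[
\widetilde\Psi=\Psi_n-d(\chi\Upsilon)=(J_1-\chi)\,dJ_2\wedge dJ_3-d\chi\wedge\Upsilon .
\]
By \eqref{Om} and \eqref{dJ}, its first term is a constant times
\[
(J_1-\chi)\,g_1^{-n}(B_1-A_1y_1)\,\Omega .
\]
The coefficient of $\Omega$ is smooth at $y_1=0$ and $y_1=1$. It is also smooth at $y_1=\infty$, since $\deg J_1=A_1n-1$. Thus $\widetilde\Psi$ is smooth on all of $\bar X$. As $\Omega$ vanishes on curves, Lemma \ref{l21} gives
\[
2\pi i\,S_n=\int_Z\widetilde\Psi=-\sum_jm_j\int_{D_j}d\chi\wedge\Upsilon .
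\]

Boundary curves and curves with constant $y_1$ contribute nothing. On any other $D_j$, for small $\delta$, the set $0<|y_1-1|\le2\delta$ is a union of punctured discs free of boundary points. There is one disc around each $P$ with $y_1(P)=1$. By Stokes' theorem it contributes $\oint\Upsilon=2\pi i\Res_PJ_2\,dJ_3$. This residue is zero if $y_2$ or $y_3$ is constant. So \eqref{fin} holds.

Finally, the cases $n=1,2$ of \eqref{fin} show that $a$ and $b$ are algebraic.
\end{proof}

\section{Proof of Theorem 1.2}

For the half sum at level $1$ we first modify \eqref{fin} slightly. Put
\[
\tilde J_{2,n}=J_{2,n},\qquad\tilde J_{3,n}=I(n,\,C_3n-e+1;\,y_3).
\]
Thus $\tilde J_{3,n}=J_{3,n}$ unless $\ell=1$.

\begin{lemma}\label{l31}
Let $\ell=1$, and let $D$ be a smooth projective curve with nonconstant functions $y_i$ satisfying $g=z_0$. Then
\[
\sum_{y_1(P)=1}\Res_P\frac{f(y_1)\,\omega_2}{1-y_3}=0
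\]
for every rational function $f$. Hence \eqref{fin} also holds with $\tilde J$ in place of $J$.
\end{lemma}

\begin{proof}
Put $\nu=\omega_2/u$, where $u=(1-y_1)(1-y_3)$. It suffices to show that the trace of $\nu$ to the $y_1$-line is zero. Let $k\ge0$ be the order of the pole of $y_1$ at a point $P$. We claim that $\ord_P\nu>-k-1$.

If $u(P)=0$, then \eqref{u} gives
\[
\ord_P\nu\ge-k+\tfrac13\ord_Pg_2+\ord_P\omega_2 .
\]
The sum of the last two terms exceeds $-1$, whether $y_2(P)$ is $0$, $1$, $\infty$ or none of these. If $u(P)\ne0$, then $\nu$ has at most a simple pole, and only where $g_2=0$. At such a point \eqref{u} forces $u$ or $y_1$ to be infinite. This proves the claim.

So $\nu$ is regular where $y_1$ is finite, and $\nu/y_1$ is regular where it is not. The trace of $\nu$ therefore has at most one simple pole on $\PP^1$, and must vanish.

For the last assertion, $J_{3,n}-\tilde J_{3,n}$ is a constant times $g_3^n/(1-y_3)$. Its product with $dJ_{2,n}$ is a constant times $g_1^{-n}\omega_2/(1-y_3)$. Now integrate by parts.
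\end{proof}

Call a series $\sum_{r\ge0}p^r\Lambda_r(p)$ \emph{polylogarithmic} if the $\Lambda_r$ are as in Theorem \ref{t2} for some $G$ and $N$. Sums and products of such series are polylogarithmic, since a product of nested sums is a sum of nested sums of the same total weight. Infinite sums are allowed when $G$ and $N$ stay fixed and the lowest weights tend to infinity. The splitting in the next lemma is familiar for multiple harmonic sums; compare Rosen \cite{Ro}.

\begin{lemma}\label{l32}
Fix positive integers $m,c$. For $1\le i\le d$ let $\phi_i(k)$ be a nonempty product of factors $p/(k-\mu p)$ with integers $|\mu|\le c$, and let $\alpha_i\in G$. Then
\[
\sum_{0<k_1<\dots<k_d<mp}\ \prod_i\alpha_i^{k_i}\phi_i(k_i),
\]
with terms having a zero denominator omitted, is polylogarithmic. Only weights at least $d-m$ occur, and $N$ depends only on $m$ and $c$.
\end{lemma}

\begin{proof}
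Write $k_i=j_ip+r_i$ with $0\le r_i<p$. Split the sum according to the $j_i$ and the set of $i$ with $r_i=0$. This set has fewer than $m$ elements.

We have $\alpha^{jp+r}=(\alpha^j)^p\alpha^r$. A factor $p/(k-\mu p)$ equals $1/(j-\mu)$ if $r=0$, and otherwise it equals
\[
\sum_{n\ge1}(\mu-j)^{n-1}\frac{p^n}{r^n}.
\]
After these expansions, each term is a product of finite multiple polylogarithms, one for each value of $j$. The power of $p$ in it equals the total weight.
\end{proof}

\begin{lemma}\label{l33}
Let $f_i,u_i\in\overline\Q(t)^\times$ for $i=1,2$, and let $P\in\PP^1(\overline\Q)$. Suppose that for every odd prime $p$ there are rational functions $F_i$ with $dF_i=f_i^p\dlog u_i$. Then $p\Res_PF_1\,dF_2$ is polylogarithmic.
\end{lemma}

\begin{proof}
Choose the coordinate so that $P$ is $t=0$. Write
\[
f_i=\gamma_it^{e_i}\prod_\alpha(1-\alpha t)^{e_{i\alpha}},\qquad\dlog u_i=\Big(n_i-\sum_\alpha\frac{n_{i\alpha}\,\alpha t}{1-\alpha t}\Big)\frac{dt}t,
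\]
with integers $e_i,e_{i\alpha},n_i,n_{i\alpha}$. Let $G$ contain the $\gamma_i$ and the $\alpha$.

Let $\rho_i(k)$ be the coefficient of $t^k$ in $\prod_\alpha(1-\alpha t)^{pe_{i\alpha}}$. Then $\rho_i(0)=1$, and logarithmic differentiation gives
\[
\rho_i(k)=-\frac pk\sum_\alpha e_{i\alpha}\sum_{j<k}\alpha^{k-j}\rho_i(j)\qquad(k>0).
\]
Moreover $dF_i=\gamma_i^p\sum_{k\ge0}\lambda_i(k)t^{k+pe_i}\,dt/t$, where
\[
\lambda_i(k)=n_i\rho_i(k)-\sum_\alpha n_{i\alpha}\sum_{j<k}\alpha^{k-j}\rho_i(j).
\]
Iterate the recurrence. For $k>0$ it expresses $\lambda_i(k)$ as a sum over $d\ge0$ of finite integer combinations of
\[
\Big(\frac pk\Big)^{\epsilon}\alpha_0^k\sum_{0<k_1<\dots<k_d<k}\ \prod_{j=1}^d\frac{p\,\alpha_j^{k_j}}{k_j},\qquad\epsilon\in\{0,1\},\quad\alpha_j\in G.
\]
These combinations do not depend on $k$ or $p$.

Put $m=-e_1-e_2$. The constant term of $F_1$ does not affect the residue, so
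\[
p\Res_PF_1\,dF_2=(\gamma_1\gamma_2)^p\sum_{\substack{0\le k\le mp\\ k\ne-pe_1}}\frac p{k+pe_1}\,\lambda_1(k)\,\lambda_2(mp-k).
\]
The case $m\le0$ is clear. For $m>0$, replace each summation index $k_j$ in $\lambda_2(mp-k)$ by $mp-k_j$. The new indices lie between $k$ and $mp$. Hence the terms with $0<k<mp$ give sums of the type in Lemma \ref{l32}. So do the two end terms, apart from constant factors. There are finitely many sums of each depth, so Lemma \ref{l32} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Use \eqref{fin} with the rational curves of Lemma \ref{l22}. Since they lie on $\bar X'$, the functions $v$ and $w$ are rational on them.

(i) Let $n=p$. For $i=2,3$ we have $dJ_{i,p}=\kappa_i(p)g_i^p\dlog x_i$, where
\begin{equation}\label{kap}
\kappa_i(p)=p\,C_i\prod_{0<k<p}\Big(1-\frac{A_ip}k\Big).
\end{equation}
Expanding the product shows that $\kappa_i(p)/p$ is polylogarithmic. By Lemma \ref{l33}, each residue in \eqref{fin} is $p$ times a polylogarithmic series.

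(ii) Let $n=(p+1)/2$, and use $\tilde J$ as permitted by Lemma \ref{l31}. The normalizing constant of $\tilde J_{3,n}$ is $ep\binom{ep-1}{(p-1)/2}$. Since $y_3(1-y_3)=-W^2$ and $dy_3=-W\dlog w$, we obtain
\[
d\tilde J_{3,n}=-ep\prod_{0<k<p/2}\Big(1-\frac{ep}k\Big)\cdot\big(W(1-y_3)^{e-1}\big)^p\dlog w .
\]
The formula for $d\tilde J_{2,n}$ is the same, with $1,V,v$ in place of $e,W,w$. The product over $k$ equals $\prod_{0<j<p}\big(1-ep(1+(-1)^j)/j\big)$, which is polylogarithmic. So Lemma \ref{l33} applies again.
\end{proof}

\section{Proof of Theorem 1.3}

\begin{lemma}\label{l41}
Let $p$ be a large prime, let $i\in\{2,3\}$, and put $y(w)=(2-w-w^{-1})/4$. Then
\begin{align}
J_{i,p}(y)&\equiv J_{i,1}\Big(\frac{y^p}{y^p+(1-y)^p}\Big)\pmod{p^2},\label{c1}\\
\tilde J_{i,(p+1)/2}(y(w))&\equiv\tilde J_{i,1}(y(w^p))\pmod{p^2}.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
Write $y^p+(1-y)^p=1+p\,y(1-y)Q(y)$, where $Q\in\Z[y]$ has degree at most $p-3$. Modulo $p^3$, the difference of the two sides of \eqref{c1} is a polynomial $\sum_k\delta_ky^k$ of degree less than $p^2$, with $\delta_0=0$.

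By \eqref{kap}, $\kappa_i(p)\equiv p\kappa_i(1)\pmod{p^3}$. So the derivative of the difference is
\[
\frac{g_i^p}{y(1-y)}\Big(\kappa_i(p)-\frac{p\,\kappa_i(1)}{(y^p+(1-y)^p)^{A_i}}\Big)\equiv p^2A_i\kappa_i(1)\,g_i(y^p)\,Q(y)\pmod{p^3}.
\]
Hence $p^2\mid k\delta_k$ for all $k$, and $p^3\mid k\delta_k$ when $p\mid k$. This proves \eqref{c1}.

For \eqref{c2} it is enough to treat $i=3$, since $i=2$ is the case $e=1$. Put $f=(w-1)(w+1)^{2e-1}w^{-e}$. For odd $m$, the differential of $\tilde J_{3,(m+1)/2}(y(w))$ is a constant times $f^m\dlog w$. If $f^m=\sum_j\delta_jw^j$, it follows that
\[
\tilde J_{3,(m+1)/2}(y(w))=\frac{Q_m(w)}{Q_m(-1)},\qquad Q_m(w)=\sum_{j\ne0}\delta_j\frac{w^j-1}j .
\]
Take $m=p$. The binomial theorem gives $p\mid\delta_j$ for $p\nmid j$. It also shows that $\delta_{pj}$ is congruent modulo $p^2$ to the coefficient of $w^j$ in $f$. Therefore $pQ_p(w)\equiv Q_1(w^p)\pmod{p^2}$. Since $Q_1(-1)=-4e$, we get \eqref{c2}.
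\end{proof}

Let $D$ be a smooth projective curve over $K$, let $v,w\in K(D)^\times$, and let $F_1,F_2\in\Q(t)$. For $P\in D$ put
\[
\partial_P=\big(v^{\ord_Pw}\,w^{-\ord_Pv}\big)(P).
\]
Up to sign this is the tame symbol. Let $\Sigma_1$ be a finite set of points, and suppose that
\[
vF_1'(v)\cdot wF_2'(w)=h_0+h_1,
\]
where $h_0$ is regular on $\Sigma_1$ and $h_1$ is regular outside $\Sigma_1$.

Choose a finite set $\Sigma\supset\Sigma_1$ outside which $v$, $w$ and the denominators of $F_1(v)$, $F_2(w)$ are invertible. We may assume that its points are $K$-rational. For almost all $\pp$ these data have good reduction over the ring of integers $\mathcal O$ of $K_\pp$. Let $\mathcal R$ be the $p$-adic completion of the coordinate ring of $D\setminus\Sigma$ over $\mathcal O$.

For $P\in\Sigma$ with local parameter $t$, residues are taken in the $p$-adic completion $\mathcal E_P$ of $\mathcal O((t))$. Exact forms have no residue, and the residues of a form over $\mathcal R$ add up to zero.

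\begin{lemma}\label{l42}
For almost all $\pp$, if $\Phi_1,\Phi_2\in\mathcal R$ satisfy $\Phi_1\equiv F_1(v^p)$ and $\Phi_2\equiv F_2(w^p)$ modulo $p^2$, then modulo $p^3$
\begin{align*}
\sum_{P\in\Sigma_1}\Res_P\Phi_1\,d\Phi_2\equiv{}&p\,\sigma\Big(\sum_{P\in\Sigma_1}\Res_PF_1(v)\,dF_2(w)\Big)\\
&+p^2\Big(\sum_{P\in\Sigma_1}h_0(P)^pq_p(\partial_P)-\sum_{P\notin\Sigma_1}h_1(P)^pq_p(\partial_P)\Big).
\end{align*}
\end{lemma}

\begin{proof}
By smoothness, $\mathcal R$ has a $\sigma$-linear lift $\varphi$ of Frobenius. It extends to each $\mathcal E_P$. Checking on the forms $t^k\,dt/t$ shows that $\Res_P\circ\,\varphi=p\,\sigma\circ\Res_P$. Put
\[
\rho_v=\frac1p\log\frac{v^p}{\varphi(v)},\qquad\lambda_v=\frac1p\dlog\varphi(v)=\dlog v-d\rho_v,
\]
and define $\rho_w,\lambda_w$ likewise. We use Kato's form \cite{K}
\[
\xi=\rho_v\dlog w-\rho_w\lambda_v=\rho_v\lambda_w-\rho_w\lambda_v+\rho_v\,d\rho_w .
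\]

Write $\Phi_i=f_i+pf_i^*$, with $f_1=\varphi(F_1(v))$ and $f_2=\varphi(F_2(w))$. Taylor's formula gives
\[
f_1^*\equiv(vF_1'(v))^p\rho_v\pmod p,\qquad df_1\equiv p\,(vF_1'(v))^p\lambda_v\pmod{p^2},
\]
and similarly for $f_2$. Therefore, modulo exact forms and $p^3$,
\begin{align*}
\Phi_1\,d\Phi_2&\equiv f_1\,df_2+p(f_1^*\,df_2-f_2^*\,df_1)+p^2f_1^*\,df_2^*\\
&\equiv\varphi\big(F_1(v)\,dF_2(w)\big)+p^2(h_0^p+h_1^p)\,\xi .
\end{align*}
Apply the residue theorem to $h_1^p\xi$. It then remains to prove that
\begin{equation}\label{loc}
\Res_Pf^p\xi\equiv f(P)^p\,q_p(\partial_P)\pmod p\qquad\text{for }f\in\mathcal O[[t]].
\end{equation}

Let $\xi'$ be formed in the same way from the lift $t\mapsto t^p$ on $\mathcal E_P$. Write $t^p=\varphi(t)+pc$, $\dlog v=\dot v\,dt$ and $\dlog w=\dot w\,dt$. Modulo $p$, the change of lift replaces $\rho_v$ by $\rho_v-c\dot v^p$, and $\lambda_v\equiv\dot v^p\,d\varphi(t)/p$. The same holds for $w$. Substituting, we find
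\[
\xi'-\xi\equiv-\dot v^p\,d(c\rho_w)+(\dot v\dot w)^p\,d(c^2/2)\pmod p.
\]
So $f^p(\xi'-\xi)$ is exact modulo $p$, and we may use $\xi'$ in \eqref{loc}.

For the new lift, $\rho_v$ lies in $\mathcal O[[t]]$. Modulo $p$ its constant term is the Fermat quotient of the leading coefficient of $v$, and likewise for $w$. Hence $\xi'$ has at most a simple pole, with residue $q_p(\partial_P)$ modulo $p$. This proves \eqref{loc}.
\end{proof}

Now let $\ell\le3$. By Lemma \ref{l22} and Bertini's theorem we can write $Z'=\sum_jm_j[D_j]$ with smooth very ample curves $D_j\subset\bar X'$ over $\overline\Q$. We may assume that they meet the boundary transversally, at its smooth points. As noted in Section 2, \eqref{fin} holds for these curves.

Form the symbols $\partial_P$ on $D_j$ from the functions $v,w$ of \eqref{vw}. On the fibre $E=\{y_1=1\}$ put $\varepsilon=1$ if $\ell\le2$, and $\varepsilon=\eta=\pm1$ if $\ell=3$. The next lemma is a case of the classical computation of periods of a surface with a curve removed; compare \cite{Ca}.

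\begin{lemma}\label{l43}
We have
\[
-\pi^2S^*\equiv\sum_jm_j\sum_{P\in D_j\cap E}\varepsilon(P)\log\partial_P\pmod{2\pi i\,\Q}.
\]
\end{lemma}

\begin{proof}
By \eqref{Om}, $\Psi^*=\sqrt{z_0}\,R(y_1)(B_1-A_1y_1)\Omega$. This is holomorphic on $\bar X'\setminus E$. We may also write $\Psi^*=Fh\,\omega_2\wedge\omega_3$, where
\[
F=4y_1-2y_1^2,\quad y_1,\quad\eta\qquad\text{for }\ell=1,2,3.
\]
Extend $\varepsilon$ to a locally constant function near $E$. There $(F-e\varepsilon)h$ is holomorphic. Use \eqref{vw} and the identity $(1-y_3)\dlog w=\frac12\dlog w+dW$. They give, near $E$,
\begin{equation}\label{near}
\Psi^*=\varepsilon\dlog v\wedge\dlog w-2(e-1)\,d(W\dlog v)+\text{a holomorphic form}.
\end{equation}

Choose a rational $3$-chain in general position with boundary $Z'-\sum_jm_jD_j$. It meets $E$ in a $1$-chain $\gamma$ that avoids the singular points of the boundary divisor. Orient $\gamma$ so that its boundary is $\sum_jm_j(D_j\cap E)$. The form $\Psi^*$ is closed and vanishes on the $D_j$. So $\int_{Z'}\Psi^*$ equals the integral of $\Psi^*$ over a thin tube around $\gamma$. The boundary of this tube consists of small positive circles around the points $P\in D_j\cap E$, with weights $m_j$.

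Shrink the tube. The last term of \eqref{near} contributes nothing. The second term occurs only for $\ell=1$, and contributes a multiple of the sum of the residues of $W\dlog v=h\,\omega_2/(1-y_3)$. This sum is zero by Lemma \ref{l31}, since $h$ is a rational function of $y_1$.

On a component $C$ of $E$, the first term contributes $2\pi i\,\varepsilon\int_{\gamma\cap C}\dlog f_C$, where $f_C$ is the restriction of $v^{\ord_Cw}w^{-\ord_Cv}$ to $C$. By transversality $f_C(P)=\partial_P$. The result now follows from Lemma \ref{l21}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(i) By Lemma \ref{l43}, a positive power of $\beta$ is a product of powers of the $\partial_P$. So $\beta$ is algebraic, and for almost all $\pp$
\begin{equation}\label{qb}
-q_p(\beta)\equiv\sum_jm_j\sum_{P\in D_j\cap E}\varepsilon(P)\,q_p(\partial_P)\pmod p.
\end{equation}

Apply Lemma \ref{l42} on $D_j$ with
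\[
\Sigma_1=D_j\cap E,\qquad F_1(v)=\tilde J_{2,1}(y(v)),\qquad F_2(w)=\tilde J_{3,1}(y(w)).
\]
By \eqref{c2} we may take $\Phi_1=\tilde J_{2,(p+1)/2}$ and $\Phi_2=\tilde J_{3,(p+1)/2}$. We have $vF_1'(v)\cdot wF_2'(w)=eh$. For $\ell=1,2,3$ the function $h/\sqrt{z_0}$ equals
\[
\frac1{y_1}+\frac{2-y_1}{(1-y_1)^2},\qquad\frac1{y_1}+\frac1{1-y_1},\qquad\frac1\eta+\frac\eta{1-\eta^2},
\]
respectively. In each case let $h_0$ and $h_1$ be $e\sqrt{z_0}$ times the first and second summand.

Suppose $y_1(P)\notin\{0,1\}$. Then $g_2g_3$ is finite at $P$. If one of $v,w$ has a zero or pole at $P$, the other therefore equals $\pm1$. Hence $\partial_P=\pm1$ and $P$ contributes nothing. Weil reciprocity now gives
\[
\sum_{y_1(P)=0}q_p(\partial_P)\equiv-\sum_{y_1(P)=1}q_p(\partial_P)\pmod p.
\]

Where $y_1=1$ we have $h_0=e\sqrt{z_0}\,\varepsilon$. Where $y_1=0$ we have $h_1=e\sqrt{z_0}\,(3-\ell)$. So the coefficient of $p^2$ in Lemma \ref{l42} is congruent to
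\[
e(4-\ell)(\sqrt{z_0})^p\sum_{P\in D_j\cap E}\varepsilon(P)\,q_p(\partial_P),
\]
and $e(4-\ell)=c_\ell$. Multiply by $m_j$ and sum over $j$. By \eqref{fin} and Lemma \ref{l31}, the two sums of residues become $S_{(p+1)/2}$ and $S_1=b$. Together with \eqref{qb}, this proves \eqref{half}.

(ii) For the full sum, at any level, use the curves of Theorem \ref{t1}. Apply Lemma \ref{l42} with $x_2,x_3$ in place of $v,w$, and with
\[
\Sigma_1=\{y_1=1\},\qquad F_1(x)=J_{2,1}\Big(\frac x{1+x}\Big),\qquad F_2(x)=J_{3,1}\Big(\frac x{1+x}\Big).
\]
By \eqref{c1} we may take $\Phi_1=J_{2,p}$ and $\Phi_2=J_{3,p}$. Now $h_0+h_1$ is a constant times $1/g_1(y_1)$. Let $h_1$ be its principal part at $y_1=1$, which vanishes where $y_1=\infty$.

At any other point $g_2g_3\ne0$. If one of $x_2,x_3$ has a zero or pole there, the other therefore equals $-1$, and so $\partial_P=\pm1$. Thus the coefficient of $p^2$ vanishes, and $S_p\equiv p\,\sigma(b)\pmod{p^3}$.
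\end{proof}

\end{document}
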